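\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\adj}{{\rm adj}}

\title[Boundary degrees of SOS cones]{Algebraic boundaries of SOS cones\\ beyond Hilbert's cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cones of sums of squares of ternary sextics and of quaternary quartics are
bounded by the discriminant and by one further hypersurface, of degree $83200$
and $38475$ respectively. We determine how such degrees grow for forms of degree
$2d$ in $n$ variables. The algebraic boundary has degree $d^{\Theta(d^{n-1})}$
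for every fixed $n\geq 3$, and degree $2^{\Theta(n^{2d})}$ for every fixed
$d\geq 2$. In both cases a single irreducible component attains a B\'ezout
bound, up to a constant factor in the exponent. The lower bounds come from the
Gelfand--Zeitlin system and from Schubert calculus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{n,2d}$ be the convex cone of real forms of degree $2d$ in $n$
variables that are sums of squares (SOS). Its {\em algebraic boundary} is the
complex Zariski closure of $\partial\Sigma_{n,2d}$. One component of this
hypersurface is the discriminant, whose degree is $n(2d-1)^{n-1}$.
Blekherman, Hauenstein, Ottem, Ranestad and Sturmfels \cite[Theorem 1]{BHORS}
proved that $\Sigma_{3,6}$ and $\Sigma_{4,4}$ each have exactly one more
component, and they found its degree, $83200$ and $38475$ respectively, from the
Noether--Lefschetz theory of K3 surfaces. Blekherman and Sinn \cite{BS} showed
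that for ternary forms all components are dual to varieties of Gorenstein
ideals, and Laplagne and Valdettaro \cite{LV} studied strictly positive boundary
points in more variables. The degrees of the components are left open there.

We address the degree question for arbitrary $n$ and $d$. Write $D(n,d)$ for
the degree of the algebraic boundary of $\Sigma_{n,2d}$, and $\delta(n,d)$ for
the largest degree of one of its irreducible components. Put
\[
N=\binom{n+d-1}{d},\qquad M=\binom{n+2d-1}{2d},\qquad
\beta(n,d)=\binom{N(N+1)/2}{M-1}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n\geq3$ and $d\geq2$,
\[
c^{\min(n,d)}\log\beta(n,d)\,\leq\,\log\delta(n,d)\,\leq\,\log D(n,d)\,\leq\,\log\beta(n,d).
\]
Both $\delta(n,d)$ and $D(n,d)$ grow like
\begin{itemize}
\item[(a)] $d^{\Theta(d^{n-1})}=M^{\Theta(M)}$ when $n\geq3$ is fixed and $d\to\infty$,
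\item[(b)] $2^{\Theta(n^{2d})}=2^{\Theta(M)}$ when $d\geq2$ is fixed and $n\to\infty$.
\end{itemize}
\end{theorem}

Thus, already for ternary forms, there is a non-discriminant component whose
degree is superexponential in the number $M$ of coefficients. The degree of the
discriminant is only linear in $M$ when $n$ is fixed.

The upper bound is a variant of the bound $2^{N^2}$ of Fawzi and Safey El Din
\cite{FS}. They also proved a lower bound $2^{\Omega(N^2)}$ for polars of
suitable {\em generic} spectrahedra, using the algebraic degree of semidefinite
programming \cite{NRS}; see also \cite{SS}. Those formulas need a transversality
that Hankel matrices do not have, and specialization can lower the degree. Our
contribution is the following pair of lower bounds.

\begin{theorem}\label{thm:degree}
There is an absolute constant $C$ such that, whenever $n\geq3$, $k\geq2$ and
$d\geq Cnk$,
\[
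\delta(n,d)\,\geq\,\bigl(2^{-6k^2}\cdot 1!\,2!\cdots k!\bigr)^{k^{n-3}}.
\]
\end{theorem}

\begin{theorem}\label{thm:variables}
Let $d\geq2$, and let $k$ be a positive multiple of $3$ with
$6k\leq\lfloor n/(26d)\rfloor^d$. Then
$\,\delta(n,d)\geq 2^{-9k}(3/{\rm e})^{k^2/2}$.
\end{theorem}

Section 2 contains the upper bound and derives Theorem \ref{thm:main} from
these two results. It also shows that $\delta(n,d)$ bounds the algebraic degree
of the point at which any line, however special, leaves the cone. The remaining
task is to construct lines for which that degree is large. In Section 3 we
encode interpolation problems by lines. Section 4 combines this with
Ovsienko's theorem \cite{Ovs} on strongly nilpotent matrices to prove Theorem
\ref{thm:degree}. In Section 5 we obtain Theorem \ref{thm:variables} from a
large Littlewood--Richardson coefficient.

Our results concern orders of growth, and they give no new exact degrees. The
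lower bound in Theorem \ref{thm:main} says nothing of interest when $n$ and $d$
are comparable. We do not know whether $c^{\min(n,d)}$ can be replaced by an
absolute constant.

\section{Hankel Matrices and Lines through the Boundary}

A linear functional $\ell$ on forms of degree $2d$ has an $N\times N$ {\em Hankel
matrix} $H_\ell$, which represents $q\mapsto\ell(q^2)$ in the monomial basis.
The adjoint of the injective map $\ell\mapsto H_\ell$ is the Gram map $\phi$,
and $\Sigma_{n,2d}$ is the image under $\phi$ of the positive semidefinite cone.

\begin{proposition}\label{prop:upper}
We have $D(n,d)\leq\beta(n,d)$.
\end{proposition}

\begin{proof}
Fix $g$ in the interior of $\Sigma_{n,2d}$, and put $N'=N(N+1)/2$. Let
$\mathcal X\subset\CC^{N'}$ be the Zariski closure of the set of matrices
$H_\ell^{-1}$ with $\ell(g)=1$. It is irreducible of dimension $M-1$. Its degree
is the number of solutions of $H_\ell X=I$, where $\ell(g)=1$ and $X$ lies in a
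general affine space of dimension $N'-M+1$. These solutions are isolated points
of a linear section of the Segre variety $\PP^{M-1}\times\PP^{N'-M+1}$, which
has degree $\beta(n,d)$. Hence some nonzero polynomial $P$ of degree at most
$\beta(n,d)$ vanishes on $\phi(\mathcal X)\subset\CC^M$.

Let $f\in\partial\Sigma_{n,2d}$ and $\epsilon>0$. The function
$\ell(f)-\epsilon\log\det H_\ell$ attains its minimum on the bounded set
$\{\ell:H_\ell\succ0,\ \ell(g)=1\}$. At the minimizer,
\[
f-t_\epsilon g\,=\,\epsilon\,\phi(H_\ell^{-1})\qquad\hbox{for some }t_\epsilon\in\RR.
\]
Since $f$ is not an interior point, $t_\epsilon\leq0$. Applying $\ell$ gives
$t_\epsilon=\ell(f)-\epsilon N\geq-\epsilon N$. Now let $\epsilon\to0$ in
$P((f-t_\epsilon g)/\epsilon)=0$. We see that the top degree part of $P$
vanishes at $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We assume Theorems \ref{thm:degree} and \ref{thm:variables}. Let
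$C_1,C_2,\ldots$ be sufficiently large absolute constants, chosen in this order.

Suppose $d\geq C_1n$, and take $k=\lfloor d/(Cn)\rfloor$. Since
$\log(1!\cdots k!)\sim\frac12k^2\log k$, Theorem \ref{thm:degree} gives
$\log\delta\geq\frac14k^{n-1}\log k$. On the other hand,
$\log\beta\leq2M\log M$ and $M\leq(C_2k)^{n-1}$.

Suppose $n\geq C_1d$, and put $p=\lfloor n/(26d)\rfloor$. Theorem
\ref{thm:variables} with $k=3\lfloor p^d/18\rfloor$ gives
$\log\delta\geq p^{2d}/C_3$, while $\log\beta\leq N^2\leq(C_4p)^{2d}$.

Together with Proposition \ref{prop:upper}, these estimates prove (a), (b) and
the asserted inequalities in both ranges. In the remaining range we have
$\log\beta\leq N^2\leq4^{n+d}\leq C_5^{\min(n,d)}$, and it suffices to note
that $\delta\geq2$ because of the discriminant.
\end{proof}

From now on $\delta=\delta(n,d)$. Let $\FF_0$ be the field of real algebraic
numbers, and let $\FF$ denote any countable field with
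$\FF_0\subseteq\FF\subset\RR$. The set $\partial\Sigma_{n,2d}$ is semialgebraic
over $\QQ$, and real points are Zariski dense in each component of its Zariski
closure. So every component is defined by a form over $\FF_0$.

\begin{lemma}\label{lem:limit}
Let $\gamma(\tau)$ be a function of small $\tau>0$ that is semialgebraic over
$\FF$ and has a finite limit $\gamma$ as $\tau\to0$. If $\gamma(\tau)$ has
degree at most $\delta$ over $\FF(\tau)$ for all small $\tau$, then $\gamma$
has degree at most $\delta$ over $\FF$.
\end{lemma}

\begin{proof}
There is an irreducible $P\in\FF[t,\tau]$ with $P(\gamma(\tau),\tau)=0$ for all
small $\tau$. Taking $\tau$ transcendental over $\FF$ and using Gauss's lemma,
we get $1\leq\deg_tP\leq\delta$. The polynomial $P(t,0)$ is nonzero and vanishes
at $\gamma$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $f,g\in\FF[x_1,\ldots,x_n]_{2d}$. If
$\gamma=\inf\{t:f+tg\in\Sigma_{n,2d}\}$ is finite, then $\gamma$ has degree at
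most $\delta$ over $\FF$.
\end{lemma}

\begin{proof}
Choose a rational interior point $h$ of the cone outside the algebraic
boundary. Define $\gamma(\tau)$ by replacing $f$ with $f+\tau h$. Then
$\gamma(\tau)\leq\gamma$, and $\gamma(\tau)\to\gamma$ because the cone is closed
and convex. For small $\tau>0$, the form $f+\tau h$ lies on no component of the
algebraic boundary, whereas $f+\tau h+\gamma(\tau)g$ lies on one. Hence
$\gamma(\tau)$ has degree at most $\delta$ over $\FF(\tau)$, and Lemma
\ref{lem:limit} applies.
\end{proof}

\section{Interpolation by Sums of Squares}

In this section and the next we dehomogenize, so that $\Sigma_{n,2d}$ consists
of polynomials in $n-1\geq2$ variables. Constants implied by $O(\cdot)$ are
absolute, and $d\geq Cnk$ with $C$ large compared with them.

We first show that an additional variable of bounded degree costs only a
constant factor in the degree. As in Hilbert's construction of non-negative
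polynomials \cite{Rez2}, and in \cite{BS}, we prescribe zeros on a real complete
intersection.

\begin{lemma}\label{lem:hide}
Let $F\in\RR[x_1,x_2,z,{\bf w}]$ have degree at most $2e$ in $(x_1,x_2)$ and at
most $2r$ in $z$, where ${\bf w}$ is any list of further variables. Put
$L=2e+1$, $P=\prod_{i=1}^L(x_1-i)$ and $Q=\prod_{i=1}^L(x_2-i)$. Then $F$ is SOS
if and only if $\tilde F=Q^{2r}F(x_1,x_2,P/Q,{\bf w})$ is SOS.
\end{lemma}

\begin{proof}
One direction follows by substitution. For the other, note that every
polynomial in $x_1,x_2,{\bf w}$ has a unique expansion $\sum c_{ij}P^iQ^j$ in
which the $c_{ij}$ have degree less than $L$ in each of $x_1$ and $x_2$. Its
degree in $(x_1,x_2)$ is the maximum of the numbers $\deg c_{ij}+(i+j)L$.

Suppose $\tilde F=\sum q^2$. For every real ${\bf w}$, each $q$ vanishes to
order at least $r$ at all points of the grid $\{P=Q=0\}$, and $P,Q$ are local
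coordinates at these points. By induction on $i+j$, the coefficients $c_{ij}$ of
$q$ with $i+j<r$ vanish on the grid, and hence identically. Also, $q$ has degree
at most $e+rL$ in $(x_1,x_2)$. So only terms with $i+j=r$ occur, and
$\deg c_{ij}\leq e$. This says that $q=Q^rq'(x_1,x_2,P/Q,{\bf w})$, where $q'$
has degree at most $e$ in $(x_1,x_2)$ and at most $r$ in $z$. Since $2e<L$,
uniqueness of the expansion gives $F=\sum q'^2$.
\end{proof}

A {\em box} is the space $V$ of polynomials in $x_1,\ldots,x_s$ of degree at
most $e_i$ in each $x_i$. Write $V^2$ for the box with bounds $2e_i$. We
consider boxes with $s=n+O(1)$, with $e_i=O(k)$ for $i<n$, and with $e_i=O(1)$
for $i\geq n$. Applying Lemma \ref{lem:hide} a bounded number of times removes
the variables $x_n,\ldots,x_s$ and leaves a polynomial of total degree $O(nk)$.
These substitutions are linear over $\QQ$. Therefore {\em Lemma \ref{lem:line}
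holds for pencils of polynomials in any such box.}

\begin{proposition}\label{prop:interp}
Let $V$ be such a box, let $\Gamma\subset\FF^s$ be finite, let $f_a\in\FF$ for
$a\in\Gamma$, and let $\ell$ be a linear functional on $V^2$ defined over $\FF$.
If
\[
\gamma\,=\,\inf\{\,\ell(\sigma)\,:\,\sigma\in V^2\hbox{ is SOS and }
\sigma(a)=f_a\hbox{ for all }a\in\Gamma\,\}
\]
is finite, then $\gamma$ has degree at most $\delta$ over $\FF$.
\end{proposition}

\begin{proof}
If $\ell$ is a combination of the evaluations $\ev_a$, $a\in\Gamma$, then
$\gamma\in\FF$. Otherwise choose $f,g\in V^2$ over $\FF$ with $f(a)=f_a$ and
$g(a)=0$ on $\Gamma$, and with $\ell(f)=0$ and $\ell(g)=1$.

Let $\rho(w)$ be the coefficient of $\prod x_i^{2e_i}$ in $w\in V^2$. The
evaluations at the grid $\Omega=\prod\{0,\ldots,2e_i\}$ form a basis of
$(V^2)^*$. Write $\ell=\sum\ell_b\ev_b$ and $\rho=\sum\rho_b\ev_b$. All $\rho_b$
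are nonzero, by Lagrange's formula. With a new variable $z$, set
\begin{align*}
K_1&=\{\,w-zw'\,:\,w,w'\in V^2,\ w|_\Gamma=0,\ \ell_bw(b)=\rho_bw'(b)\hbox{ for }b\in\Omega\,\},\\
K_2&=\{\,zw'\,:\,w'\in V^2,\ \rho(w')=0\,\}.
\end{align*}
In $K_1$, the polynomial $w'$ is determined by $w$, and $\rho(w')=\ell(w)$. Hence
\begin{equation}\label{eq:slack}
V^2\cap(K_1+K_2)\,=\,\{\,w\in V^2\,:\,w|_\Gamma=0,\ \ell(w)=0\,\}.
\end{equation}
Let $G_i$ be the sum of the squares of a basis of $K_i$ defined over $\FF$. If
a positive multiple of $G_i$ equals $\sum q^2$, then every $q$ lies in $K_i$.
Indeed, $q\in V^2+zV^2$ for degree reasons. Inside that space, $K_1$ is defined
by vanishing at real points of $\RR^s\times\PP^1$, while $K_2$ is defined by
vanishing on $\{z=0\}$ and by vanishing of the coefficient of the top monomial.

Take two more variables $y_1,y_2$. For $T>0$ consider the polynomial
\[
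F_{t,T}\,=\,y_1^2y_2^2\Bigl(f+tg+T\sum_{i=1}^2\bigl(y_i^{-2}+y_i^2G_i\bigr)\Bigr).
\]
Suppose it is SOS. The Newton polytope of each polynomial being squared lies in
half that of the sum \cite{Rez1}. So each has the form
$y_1y_2\bigl(u+\sum_i(a_iy_i^{-1}+b_iy_i)\bigr)$ with $u,a_i,b_i\in\RR[x,z]$.
Comparing coefficients in $y_1,y_2$ gives
\[
\sum a_i^2=T,\qquad\sum b_i^2=TG_i,\qquad f+tg=\sum(u^2+2a_1b_1+2a_2b_2),
\]
where the sums run over the squares. Thus each $a_i$ is constant and
$b_i\in K_i$. The non-negative polynomial $\sigma=\sum u^2$ then lies in
$V^2+zV^2$, and hence in $V^2$. By (\ref{eq:slack}), it is feasible for our
problem and $\ell(\sigma)=t$.

Conversely, let $\sigma$ be feasible and $t=\ell(\sigma)$. Then
$f+tg=\sigma+k_1+k_2$ with $k_i\in K_i$. For large $T$, the expression
$k_i+T(y_i^{-2}+y_i^2G_i)$ is a positive definite quadratic form in $y_i^{-1}$
and a basis of $y_iK_i$. So $F_{t,T}$ is SOS.

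It follows that $\inf\{t:F_{t,T}\hbox{ is SOS}\}$ is finite for large $T$ and
tends to $\gamma$. We have added three variables of bounded degree, so this
infimum has degree at most $\delta$ over $\FF(T)$. Now use Lemma
\ref{lem:limit} with $\tau=1/T$.
\end{proof}

We shall choose $\Gamma$ so that a polynomial breaks up into a chain of
univariate polynomials. Let $\mathcal P$ be the space of sequences
$(q_1,\ldots,q_J)$ in $\RR[x]$ with $\deg q_i\leq e_i$, where all $e_i\leq e$.
Write $q_i(\infty)$ for the coefficient of $x^{e_i}$, and put $q_i=0$ for $i>J$.
A linear form on $\mathcal P$ is {\em local} if it equals
\[
\xi_jq_j(\theta)+\cdots+\xi_{j+7}q_{j+7}(\theta)
\qquad\hbox{with }\,\xi_i\in\QQ,\ \ \theta\in\QQ\cup\{\infty\}.
\]
Let $V_0$ be the box in $x,y,z_0,\ldots,z_7$ with bounds $e,J,1,\ldots,1$. The
next lemma uses a toric degeneration of the kind familiar from Viro's
patchworking.

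\begin{lemma}\label{lem:chain}
Let $W\subseteq\mathcal P$ be a subspace cut out by local forms, and let
$w_1,\ldots,w_m$ be local forms. For small $\tau>0$ there are a finite set
$\Lambda_\tau\subset\RR^{10}$, points $a_{i,\tau}\in\RR^{10}$, nonzero scalars
$s_{i,\tau}$, and an isomorphism
$\iota_\tau:W\to\{u\in V_0:u|_{\Lambda_\tau}=0\}$, all given by rational
functions of $\tau$ over $\QQ$, such that
\[
w_{i,\tau}\,:=\,s_{i,\tau}\,\ev_{a_{i,\tau}}\circ\iota_\tau\ \longrightarrow\ w_i|_W
\qquad\hbox{as }\tau\to0.
\]
\end{lemma}

\begin{proof}
For $u=\sum_iu_i(x,z)y^i\in V_0$ put $u^\tau=\sum_i\tau^{i^2}u_iy^i$. Call a
linear form on $V_0$ a {\em limit evaluation} if it is the limit of
$u\mapsto s(\tau)u^\tau(a(\tau))$ for some rational functions $s$ and $a$ over
$\QQ$. Up to scalars, substituting $y=\tau^{-2j}$ or $y=-\tau^{-2j-1}$ in
$u^\tau$ gives
\[
\sum_i\tau^{(i-j)^2}u_i\qquad\hbox{or}\qquad\sum_i(-1)^{i-j}\tau^{(i-j)(i-j-1)}u_i.
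\]
So $u_j(\theta,\xi)$ and $(u_j-u_{j+1})(\theta,\xi)$ are limit evaluations for
rational $\theta,\xi$. Any coordinate may also be $\infty$, which means taking
the top coefficient in that variable: substitute $1/\tau$ and rescale. In
particular, $\xi\in\{0,\infty\}^8$ extracts the coefficient of any monomial in $z$.

Choose monic polynomials $h_i(x)$ of degree $e-e_i$ with distinct rational roots
that avoid the finitely many $\theta$ in use. Embed $\mathcal P$ in $V_0$ by
\[
u_0=0,\qquad u_j=\sum_{i=j}^{j+7}z_{i\bmod8}\,h_i(x)q_i(x)\qquad(1\leq j\leq J).
\]
The image is defined by conditions on the coefficients of monomials in $z$:
some vanish identically, some vanish at the roots of an $h_i$, and some agree in
$u_j$ and $u_{j+1}$. Hence it is cut out by limit evaluations. Each of our local
forms is the restriction of some $u_j(\theta,\xi)$. Thus $W\subset V_0$ is cut
out by linearly independent limit evaluations. Their approximations define
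$\Lambda_\tau$ and a subspace $W_\tau$ that converges to $W$. Let $\iota_\tau$ be
the projection $W\to W_\tau$ along a fixed rational complement, followed by
$u\mapsto u^\tau$. Finally, take $a_{i,\tau}$ and $s_{i,\tau}$ from a limit
evaluation that restricts to $w_i$.
\end{proof}

\section{Gelfand--Zeitlin Fibers}

Let $A_j$ denote the upper left $j\times j$ submatrix of $A\in\CC^{k\times k}$.
Ovsienko \cite{Ovs} proved that the variety of matrices $A$ for which
$A_1,\ldots,A_k$ are all nilpotent has dimension $\binom k2$. In other words,
the $\binom{k+1}2$ nonconstant coefficients of the polynomials $\det(x-A_j)$ form
a regular sequence of homogeneous polynomials. Prescribing their values
therefore gives a complete intersection in $\PP^{k^2}$ with no component at
infinity, and it is reduced for general values. We fix general distinct rational
numbers $\theta_{ja}$, for $1\leq a\leq j\leq k$, and put
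$\chi_j=\prod_a(x-\theta_{ja})$ and $\chi_0=1$. By B\'ezout's theorem,
\[
\mathcal F=\{\,A\,:\,\det(x-A_j)=\chi_j\hbox{ for all }j\,\}
\]
has pure dimension $\binom k2$ and degree $1!\,2!\cdots k!$. This is a general
fiber of the complex Gelfand--Zeitlin system. Kostant and Wallach \cite{KW}
showed that such a fiber is an algebraic torus, and the parameters $\lambda$
below play the role of torus coordinates.

Let $W$ be the space of tuples $(p_1,v_1,\ldots,p_k,v_k)$ of univariate
polynomials with $\deg p_j<j$ and $\deg v_j<j$. Define $2k$ independent linear
forms on $W$ by
\[
\pi_j=p_j(\infty),\qquad\pi_{k+a}=v_k(\theta_{ka})\qquad(1\leq j,a\leq k),
\]
where $p_j(\infty)$ is the coefficient of $x^{j-1}$. Let $W_0$ be their common
kernel. Let $w_1,\ldots,w_r$, with $r=2k^2$, be the linear forms
\[
p_j(\theta_{ja})\pm v_j(\theta_{ja})\quad(a\leq j\leq k),\qquad
p_{j+1}(\theta_{ja})\pm v_j(\theta_{ja})\quad(a\leq j<k).
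\]
They span $W^*$. Let $w_{r+1},\ldots,w_m$, with $m=4k^2+k$, be the forms
$\pi_i+\pi_j$ for $1\leq i\leq j\leq2k$. Their squares are a basis of the
quadratic forms in $\pi$.

\begin{lemma}\label{lem:local}
The data $W,w_1,\ldots,w_m$ can be presented as in Lemma \ref{lem:chain}, with
$J=6k$ and $e=2k-1$.
\end{lemma}

\begin{proof}
For $1\leq j\leq2k$ introduce a polynomial $b_j$ of degree less than $2k$ and a
constant $c_j$. List the polynomials as $p_1,v_1,b_1,c_1,p_2,\ldots$, omitting
$p_j$ and $v_j$ when $j>k$. Choose distinct rationals $\zeta_1,\ldots,\zeta_{2k}$
with $\zeta_{k+a}=\theta_{ka}$, and impose
\[
b_j=b_{j+1},\quad c_j=b_j(\zeta_j),\quad c_j=p_j(\infty)\ \ (j\leq k),\quad
b_k(\theta_{ka})=v_k(\theta_{ka}).
\]
These conditions are given by local forms. They leave $p$ and $v$ free, and they
determine all $b_j$ and $c_j$ through $b_j(\zeta_i)=c_i=\pi_i$. The forms
$w_1,\ldots,w_r$ are local, and so is $\pi_i+\pi_j=b_j(\zeta_i)+c_j$.
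\end{proof}

For $\mu\in\CC^m$ put $Q_\mu=\sum\mu_iw_i^2$. The restriction of $Q_\mu$ to $W_0$
depends only on $\mu_1,\ldots,\mu_r$. When it is nondegenerate, there is a
unique choice of $\mu_{r+1},\ldots,\mu_m$ for which $Q_\mu$ has corank $2k$.
Namely, $-\sum_{i>r}\mu_iw_i^2$ must be the {\em Schur complement} of
$\sum_{i\leq r}\mu_iw_i^2$, that is, its stationary value on the fibers of $\pi$.
Let $Y\subset\CC^m$ be the closure of the graph of this rational map. It is
irreducible of dimension $r$ and defined over $\QQ$. Differentiating the Schur
complement shows that, at a point $\mu$ of the graph,
\begin{equation}\label{eq:tangent}
T_\mu Y\,=\,\{\,\dot\mu\,:\,Q_{\dot\mu}\hbox{ vanishes on }\ker Q_\mu\,\}.
\end{equation}

The following comparison is in the spirit of Strassen's degree bound in
algebraic complexity theory.

\begin{proposition}\label{prop:Y}
The degree of $Y$ is at least $2^{-k^2}\cdot1!\,2!\cdots k!$.
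\end{proposition}

\begin{proof}
For $\lambda=(\lambda_{ja})_{a\leq j<k}\in\CC^{\binom k2}$ consider the quadratic form
\[
R_\lambda=\sum_{a\leq j<k}v_j(\theta_{ja})\bigl(p_{j+1}(\theta_{ja})-\lambda_{ja}p_j(\theta_{ja})\bigr)
+\sum_{a\leq k}v_k(\theta_{ka})\,p_k(\theta_{ka}).
\]
It equals $\sum_{i\leq r}\mu_i(\lambda)w_i^2$ for certain affine linear functions
$\mu_i(\lambda)$. On $W_0$ it is a pairing between $(v_1,\ldots,v_{k-1})$ and
$(p_2,\ldots,p_k)$. This pairing is block triangular with invertible diagonal
blocks, so it is nondegenerate for every $\lambda$. Stationarity in
$v_1,\ldots,v_{k-1}$ means that
\begin{equation}\label{eq:rec}
p_{j+1}(\theta_{ja})\,=\,\lambda_{ja}\,p_j(\theta_{ja})\qquad(a\leq j<k).
\end{equation}
This recursion determines $p_1,\ldots,p_k$ from their top coefficients
$\pi_1,\ldots,\pi_k$. Let $T(\lambda)$ be the $k\times k$ matrix that sends
$(\pi_1,\ldots,\pi_k)$ to $(p_k(\theta_{ka}))_a$. The Schur complement of
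$R_\lambda$ is $\sum_{a,j}T(\lambda)_{aj}\,\pi_{k+a}\pi_j$. Hence, on the linear
section $\{\mu_i=\mu_i(\lambda),\ i\leq r\}$ of $Y\times\CC^{\binom k2}$, which
is a graph over $\CC^{\binom k2}$, the entries of $T$ are {\em linear} functions
of $\mu$.

Adjoin a matrix $A$ of unknowns and impose the $k^2$ quadratic equations
$TA=\Theta T$, where $\Theta={\rm diag}(\theta_{k1},\ldots,\theta_{kk})$. By
B\'ezout's inequality \cite{Hei}, the degrees of all irreducible components of
the resulting variety add up to at most $2^{k^2}\deg Y$. Its open subset
$\{\det T\neq0\}$ is parametrized by $\lambda$. Linear projection does not
increase the degree. So it suffices to show that every $A\in\mathcal F$ comes
from this open subset, because the closure of the image is then irreducible of
dimension $\binom k2$ and equals $\mathcal F$.

Let $A\in\mathcal F$ and $\xi\in\CC^k$. Let $p_j(x)$ be the last entry of the
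vector $\adj(x-A_j)\,\xi_{\leq j}$, where $\xi_{\leq j}=(\xi_1,\ldots,\xi_j)^T$.
Then $\deg p_j<j$ and $p_j(\infty)=\xi_j$. If $c^T$ consists of the first $j$
entries of row $j+1$ of $A$, then
\[
p_{j+1}(x)\,=\,c^T\adj(x-A_j)\,\xi_{\leq j}+\chi_j(x)\,\xi_{j+1}.
\]
The matrix $\adj(\theta_{ja}-A_j)$ has rank one, and its last row is nonzero,
since that row ends in $\chi_{j-1}(\theta_{ja})\neq0$. So every row is a
multiple of the last one, and (\ref{eq:rec}) holds for some $\lambda$ independent
of $\xi$. Row $a$ of $T(\lambda)$ is the last row of $\adj(\theta_{ka}-A)$. This
is a left eigenvector of $A$ with eigenvalue $\theta_{ka}$. Hence $TA=\Theta T$,
and $T$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
For an $r$-subset $S$ of $\{1,\ldots,m\}$ let $d_S$ be the degree of the
projection $Y\to\CC^S$, with $d_S=0$ if it is not dominant. We claim that
$\deg Y\leq\sum_Sd_S$. Take an affine space $L$ that meets $Y$ transversally in
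$\deg Y$ points, and pass to closures in $(\PP^1)^m$. These points persist when
$\overline L$ is moved slightly by ${\rm PGL}_2^m$. By Kleiman's theorem
\cite{Kle}, a general translate meets $\overline Y$ in
$[\overline Y]\cdot[\overline L]$ points. All multidegrees of $\overline L$ are
$0$ or $1$, and the claim follows. By Proposition \ref{prop:Y} we can fix $S$ with
\[
d_S\,\geq\,2^{-m}\deg Y\,\geq\,2^{-6k^2}\cdot1!\,2!\cdots k!.
\]

For each $\nu\in\{1,\ldots,k\}^{n-3}$ choose a real point $\mu^\nu\in Y$, in such
a way that the numbers $\mu_i^\nu$ with $i\leq r$ are positive and jointly
algebraically independent over $\FF_0$. Together these points form a generic
point of $Y^{k^{n-3}}$. Let $\FF$ be generated over $\FF_0$ by all $\mu_i^\nu$
with $i\in S$. The remaining coordinates generate an extension of $\FF$ of degree
$d_S^{\,k^{n-3}}$.

The form $Q_{\mu^\nu}$ is positive definite on $W_0$, and its kernel $U^\nu$ is
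complementary to $W_0$. So it is positive semidefinite. The projection
$Y\to\CC^S$ is \'etale at $\mu^\nu$. By (\ref{eq:tangent}), the $\binom{2k+1}2$
squares $w_i^2$ with $i\notin S$ restrict to a basis of the quadratic forms on
$U^\nu$. Consequently, as $u_1,\ldots,u_{2k}$ runs over the bases of $U^\nu$, the
vectors $\bigl(\sum_jw_i(u_j)^2\bigr)_{i\notin S}$ fill an open cone. Choose a
rational vector $(f_i^\nu)_{i\notin S}$ in that cone. By the primitive element
theorem, we can make these choices so that
\[
\gamma\,=\,-\sum_\nu\sum_{i\notin S}\mu_i^\nu f_i^\nu
\]
has degree $d_S^{\,k^{n-3}}$ over $\FF$. It remains to show that this degree is
at most $\delta$.

Take $w_{i,\tau}$ from Lemmas \ref{lem:chain} and \ref{lem:local}, and let
\[
\gamma^\nu(\tau)=\inf\Bigl\{\,\sum_{i\in S}\mu_i^\nu\sum_jw_{i,\tau}(u_j)^2\ :\
\sum_jw_{i,\tau}(u_j)^2=f_i^\nu\hbox{ for }i\notin S\,\Bigr\},
\]
where $(u_j)$ runs over all finite families in $W$. We apply the implicit function
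theorem to the Schur complement; its hypothesis is the basis property above. It
gives numbers $\mu_i^\nu(\tau)\to\mu_i^\nu$, for $i\notin S$, such that
\[
\sum_{i\in S}\mu_i^\nu w_{i,\tau}^2+\sum_{i\notin S}\mu_i^\nu(\tau)w_{i,\tau}^2
\]
is positive semidefinite, with a $2k$-dimensional kernel $U_\tau^\nu\to U^\nu$.
Hence $\gamma^\nu(\tau)\geq-\sum_{i\notin S}\mu_i^\nu(\tau)f_i^\nu$. Equality
holds for small $\tau$, because by openness the constraints can be met by a basis
of $U_\tau^\nu$. Thus $\gamma(\tau)=\sum_\nu\gamma^\nu(\tau)$ tends to $\gamma$.

Enlarge $V_0$ to a box $V$ by adjoining $n-3$ variables, each of degree less than
$k$. Setting these variables equal to the tuples $\nu$ identifies $V$ with a
direct sum of $k^{n-3}$ copies of $V_0$. Therefore $\gamma(\tau)$ is the infimum of
\[
\ell(\sigma)=\sum_\nu\sum_{i\in S}\mu_i^\nu s_{i,\tau}^2\,\sigma(a_{i,\tau},\nu)
\]
over all sums of squares $\sigma\in V^2$ that vanish on every
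$\Lambda_\tau\times\{\nu\}$ and satisfy
$s_{i,\tau}^2\sigma(a_{i,\tau},\nu)=f_i^\nu$ for $i\notin S$. The box $V$ has
$n-1$ variables of degree $O(k)$ and eight of degree one. By Proposition
\ref{prop:interp}, $\gamma(\tau)$ has degree at most $\delta$ over $\FF(\tau)$.
The function $\gamma(\tau)$ is semialgebraic over $\FF$, so Lemma
\ref{lem:limit} finishes the proof.
\end{proof}

\section{Schubert Calculus and Matrix Completion}

When $d$ is fixed we cannot afford the substitutions of Section 3. We use
multilinear forms and a matrix completion problem instead. Identify quadratic
forms with symmetric matrices, paired by the trace. A {\em pattern} is an index
set divided into $13$ blocks of size at most $6k$, together with the following
data. Twelve blocks are grouped into six pairs, and for each pair a Young diagram
is given in the rectangle whose rows and columns are indexed by the two blocks.
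Let $K$ be the space of symmetric matrices supported on these six diagrams and
their transposes.

\begin{proposition}\label{prop:completion}
Let $k$ be a positive multiple of $3$. There are a pattern, a field $\FF$,
symmetric matrices $X_0,G$ over $\FF$, a real number $t^*$, and real matrices
$Z^*\in K$ and $R\succeq0$, such that $X^*=X_0+t^*G+Z^*$ is positive semidefinite,
\[
\langle R,X^*\rangle=0,\qquad\langle R,K\rangle=0,\qquad\langle R,G\rangle=1,
\]
and $t^*$ has degree at least $2^{-9k}(3/{\rm e})^{k^2/2}$ over $\FF$.
\end{proposition}

\begin{proof}
We first find a large Littlewood--Richardson coefficient by an averaging argument
of Stanley; see \cite{PPY}. Put $m=k^2$, and let $\square$ be the $k\times k$
diagram. Write $f^\lambda$ for the number of standard tableaux of shape
$\lambda$, and $c(\lambda^1,\lambda^2,\lambda^3)$ for the coefficient of the
Schur function $s_\square$ in $s_{\lambda^1}s_{\lambda^2}s_{\lambda^3}$.
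Expanding $s_1^m=(s_1^{m/3})^3$ gives
\[
f^\square=\sum c(\lambda^1,\lambda^2,\lambda^3)\,f^{\lambda^1}f^{\lambda^2}f^{\lambda^3},
\]
summed over at most $64^k$ triples of diagrams $\lambda^i\subset\square$ of size
$m/3$. The hook lengths of $\square$ have mean $k$, so
$f^\square\geq m!/k^m\geq(k/{\rm e})^m$. Also
$(f^{\lambda^i})^2\leq(m/3)!\leq m\,(m/(3{\rm e}))^{m/3}$. Hence some triple has
\[
\kappa\,:=\,c(\lambda^1,\lambda^2,\lambda^3)\,\geq\,k^{-3}64^{-k}(3/{\rm e})^{m/2}
\,\geq\,2^{-9k}(3/{\rm e})^{k^2/2}.
\]

Let $\mathcal Z$ be the $k^2$-dimensional space of block diagonal matrices
$Z=Z_1\oplus Z_2\oplus Z_3$, where $Z_i$ is a $k\times k$ matrix supported on
$\lambda^i$. For a general $3k\times3k$ matrix $A$, the space $A+\mathcal Z$ meets
the variety of corank $k$ matrices transversally in $\kappa$ points. Indeed, the
graphs of the matrices $Z_i$ form a Schubert cell in ${\rm Gr}(k,2k)$, whose
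homology class is dual to $s_{\lambda^i}$. Meeting the graph of $-A$ in dimension
at least $k$ is a general Schubert condition of class $s_\square$ on
${\rm Gr}(3k,6k)$. The direct sum map ${\rm Gr}(k,2k)^3\to{\rm Gr}(3k,6k)$ pulls
$s_\square$ back to
$\sum c(\lambda^1,\lambda^2,\lambda^3)\,s_{\lambda^1}\otimes s_{\lambda^2}\otimes s_{\lambda^3}$,
now summed over all triples. The claim follows from Kleiman's theorem \cite{Kle}.

In particular, the corank $k$ variety dominates the quotient by $\mathcal Z$. So
we may take for $A$ a general rational matrix of corank $k$, and then $Z=0$ is
one of the $\kappa$ solutions. For each solution, the quadratic form
$v^T(A+Z)u$ in $(u,v)\in\CC^{6k}$ has kernel $U=\ker(A+Z)\oplus\ker(A+Z)^T$.
Choose rational linear forms $\pi_1,\ldots,\pi_k$ in $u$ and
$\pi_{k+1},\ldots,\pi_{2k}$ in $v$ that are coordinates on all these kernels.
Transversality means that the forms $v^TZ'u$, for $Z'\in\mathcal Z$, restrict on
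$U$ to the span of the $\pi_i\pi_j$ with $j\leq k<i$. Now add three families of
products:
\begin{equation}\label{eq:products}
\begin{gathered}
\pi_i\pi_j\quad(1\leq j<i\leq k),\qquad\qquad\pi_i\pi_j\quad(k<j<i\leq2k),\\
(\pi_1+\cdots+\pi_{2k})(\pi_j-\pi_1)\quad(2\leq j\leq2k).
\end{gathered}
\end{equation}
Together with a basis of $\mathcal Z$, they restrict to a basis of the quadratic
forms on $U$ that are traceless in the coordinates $\pi$. Put $G=\sum\pi_i^2$.

Each family in (\ref{eq:products}) is indexed by a Young diagram, namely two
staircases and one row. Its members are products of a row factor and a column
factor. There are $6k-4$ rows and columns in all. Replace each of the
corresponding factors $L_\alpha(u,v)$ by a new coordinate $y_\alpha$, introduce
further coordinates $\eta_\alpha$, and set
\[
X_1\,=\,v^TAu+\sum_\alpha\eta_\alpha\bigl(y_\alpha-L_\alpha(u,v)\bigr).
\]
We now have a pattern, with three blocks for $u$, three for $v$, six for $y$ and
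one for $\eta$. For each solution $Z$, the kernel of $X_1+v^TZu$ is
$\{\eta=0,\ y=L(u,v),\ (u,v)\in U\}$. The space spanned by $K$ and $G$ restricts
isomorphically onto the quadratic forms on this kernel, and $K$ restricts to the
traceless ones.

Let $\mathcal R$ be the irreducible variety of all quadratic forms in
$(u,v,y,\eta)$ of corank at least $2k$. Project it along the span of $K$ and $G$
to a rational complement. We have exhibited $\kappa$ points in one fiber at which
this map is \'etale. So it is generically finite of degree at least $\kappa$.

Choose a positive semidefinite $X^*\in\mathcal R$ that is generic over $\FF_0$
and whose kernel $U^*$ is close to the real kernel of $X_1$. This is possible
because such matrices are dense in a nonempty open subset of the real smooth
locus of $\mathcal R$. Write $X^*=X_0+t^*G+Z^*$ with $X_0$ in the complement, and
let $\FF=\FF_0(X_0)$. Then $[\FF(X^*):\FF]\geq\kappa$. There is a unique
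$R\in{\rm Sym}^2U^*$ with $\langle R,K\rangle=0$ and $\langle R,G\rangle=1$. For
the kernel of $X_1$ it would be the identity divided by $2k$, in the coordinates
$\pi$. By continuity, $R$ is positive semidefinite with image $U^*$.

It remains to show that $\FF(t^*)=\FF(X^*)$. Regard $t^*$ as an algebraic
function of $X_0$. Since $R$ annihilates the tangent space of $\mathcal R$ at
$X^*$, we have $dt^*=-\langle R,dX_0\rangle$. The partial derivatives of $t^*$
lie in $\FF(t^*)$. Hence $R$ and its image $U^*$ are defined over $\FF(t^*)$. So
is $Z^*$, because it is the unique $Z\in K$ for which $X_0+t^*G+Z$ vanishes on $U^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variables}]
Take the data of Proposition \ref{prop:completion}, and put
$p=\lfloor n/(26d)\rfloor$. To each of the $13$ blocks and each sign $\pm$ assign
an ordered list of $d$ groups of $p$ variables, with all groups disjoint. Since
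$6k\leq p^d$, we can label the indices $\alpha$ of a block by distinct monomials
$m_\alpha^\pm$, each containing one variable from every group in the corresponding
list. If $\alpha$ and $\alpha'$ lie in the two blocks of a pair, then exchanging
the first variables of $m_\alpha^\pm$ and $m_{\alpha'}^\pm$, for any choice of the
two signs, gives two monomials that we call {\em mixed}. As $d\geq2$, they are
different from all labels. Let $h$ be the sum of the squares of the distinct mixed
monomials. For a symmetric matrix $X$ put
\[
f_X=\sum_{\alpha,\alpha'}X_{\alpha\alpha'}\,(m_\alpha^++m_\alpha^-)(m_{\alpha'}^++m_{\alpha'}^-).
\]
Let $\overline K\supseteq K$ be the space of symmetric matrices supported on the
six full rectangles and their transposes. We claim:
\begin{itemize}
\item[(i)] If $X+Z\succeq0$ for some $Z\in\overline K$ in a sufficiently small
fixed neighborhood of $0$, then $f_X+h$ is SOS.
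\item[(ii)] If $f_X+h$ is SOS, then $X+Z\succeq0$ for some $Z\in\overline K$ with
all entries in $[-1,1]$.
\end{itemize}
For (i), write $f_X+h=f_{X+Z}+(h-f_Z)$. The first term is SOS. So is the second,
because $f_Z$ is a quadratic form in the mixed monomials with small coefficients.

For (ii), let $f_X+h=\sum q_j^2$. This form has degree at most two in each
variable, so only squarefree monomials occur in the $q_j$. For such a monomial
$m$, let $a(m)$ be the vector of its coefficients in the $q_j$. Then $|a(m)|^2$
is the coefficient of $m^2$ in $f_X+h$. It equals $X_{\alpha\alpha}$ for
$m=m_\alpha^\pm$, it equals $1$ for mixed $m$, and it is zero otherwise. So only
labels and mixed monomials occur. If $\alpha,\alpha'$ lie in the same block, the
coefficient of $m_\alpha^+m_{\alpha'}^-$ gives
$\langle a(m_\alpha^+),a(m_{\alpha'}^-)\rangle=X_{\alpha\alpha'}$. Taking
$\alpha=\alpha'$, we get $a(m_\alpha^+)=a(m_\alpha^-)$. Hence the Gram matrix $X'$
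of the vectors $a(m_\alpha^+)$ agrees with $X$ on the diagonal blocks. If
$\alpha,\alpha'$ lie in different blocks, compare coefficients of
$m_\alpha^+m_{\alpha'}^+$. When the blocks are not paired, this product has no
other factorization into occurring monomials, so
$X'_{\alpha\alpha'}=X_{\alpha\alpha'}$. When they are paired, it has exactly one
other, into mixed monomials $m$ and $m'$. Then
$|X_{\alpha\alpha'}-X'_{\alpha\alpha'}|=|\langle a(m),a(m')\rangle|\leq1$. This
proves (ii).

We cut the rectangles down to Young diagrams by scaling. For a diagram
$\lambda$, give row $i$ the weight $\omega=2\lambda_i+1$ and column $j$ the weight
$\omega=-2j$. Give weight $0$ to the unpaired block. Within a rectangle,
$\omega_\alpha+\omega_{\alpha'}$ is at least $1$ on the diagram and at most $-1$
off it. Let $E_\tau={\rm diag}(\tau^{\omega_\alpha})$ and
\[
\gamma(\tau)\,=\,\inf\{\,t\,:\,f_{E_\tau(X_0+tG)E_\tau}+h\in\Sigma_{n,2d}\,\}.
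\]
Since $E_\tau Z^*E_\tau\to0$, statement (i) gives $\gamma(\tau)\leq t^*$ for small
$\tau$. If $t$ is feasible, then (ii) gives $X_0+tG+Z\succeq0$ for some
$Z\in\overline K$ whose entries off the diagrams have absolute value at most
$\tau$. Pairing with $R$ yields $t\geq t^*-\tau\sum|R_{\alpha\alpha'}|$. Thus
$\gamma(\tau)\to t^*$. By Lemmas \ref{lem:line} and \ref{lem:limit}, the degree of
$t^*$ over $\FF$ is at most $\delta(n,d)$, and the theorem follows.
\end{proof}

\begin{remark}
Fawzi and Safey El Din \cite[\S5]{FS} asked for explicit spectrahedra of
$N\times N$ matrices whose polars have algebraic boundary of degree
$2^{\Omega(N^2)}$. By Theorem \ref{thm:main}(b), compact bases of the cones of
positive semidefinite Hankel matrices of quartics have this property.
\end{remark}

\end{document}
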